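\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Sections through the centroid of a convex body]{Localization for sections through the centroid of a convex body and the sharp distance between their centers of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a convex body in $\R^n$ and let $E$ be a $k$-dimensional flat through its centroid. We show that the distribution of any linear functional on $K\cap E$ lies in the closed convex hull of an explicit family of one-dimensional measures, each of which also comes from a projection. Linear inequalities for these distributions therefore pass from projections to sections with no loss in the constant. As a consequence, we determine how far apart the centroids of $K$ and $K\cap E$ can be, for all $n$ and $k$, in terms of width, diameter, and standard deviation. Gr\"unbaum's inequality for sections follows as well.
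\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a compact convex subset of $\R^n$, and let $|L|$ be its volume in its affine hull. For a unit vector $u$, denote by
\[
c(L)=\frac1{|L|}\int_L x\,dx,\qquad
w_L(u)=\max_{x,y\in L}\ip{x-y}u,\qquad
\sigma_L(u)^2=\frac1{|L|}\int_L\ip{x-c(L)}u^2\,dx
\]
its centroid, its width, and its variance in the direction $u$. A convex body is a compact convex set with non-empty interior. We write $P_E$ for the orthogonal projection onto a subspace $E$.

Problem A25 in the book of Croft, Falconer, and Guy \cite{CFG} concerns the distances between different centers of a convex set. A convex body $K$ has three basic lower-dimensional companions: its projections, its boundary, and its sections. For the first two, the distance from their centroids to that of $K$ is now understood. Myroshnychenko, Tatarko, and Yaskin \cite{MTY} found the best constant $D_n$ such that $P_Hc(K)$ and $c(P_HK)$ differ by at most $D_n$ widths for every hyperplane $H$. The boundary was treated by Nazarov, Ryabogin, and Yaskin \cite{NRY} in the plane, and by Myroshnychenko, Ryabogin, Tatarko, and Yaskin \cite{MRTY} in all dimensions. The answer is again $D_n$.

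The corresponding question for sections was stated in \cite[p.~127]{S}, as reported in \cite{MTY}, and is recorded as open in \cite{MTY2}. We answer it here in every dimension and codimension.

Throughout the paper, $1\le k\le n-1$ and $m=n-k$. For an affine function $\ell$ that is positive on $(0,1)$, put
\begin{equation}\label{eq:moments}
I_j=\int_0^1t^j\ell(t)^{k-1}\,dt,\qquad r_j=r_j(\ell)=\frac{I_{j+1}}{I_j},\qquad j=0,1,2,\dots
\end{equation}
Define
\begin{equation}\label{eq:constants}
D_{n,k}=\max_\ell\,\bigl(r_m(\ell)-r_0(\ell)\bigr),\qquad
C_{n,k}=\frac{(n-k)\sqrt{k(k+2)}}{n+1}.
\end{equation}
The maximum exists because, up to positive multiples, the functions $\ell$ form a compact family. The numbers $D_{n,k}$ appear in the last section of \cite{MTY} in connection with $k$-dimensional projections. In codimension one $D_{n,n-1}=D_n$, and by \cite{MTY} this sequence starts with $1/6$ and $1-\sqrt{2/3}$ and increases to $0.2016\ldots$

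\begin{theorem}\label{thm:distance}
Let $K\subset\R^n$ be a convex body, let $E$ be a $k$-dimensional flat containing $c(K)$, and let $u$ be a unit vector parallel to $E$. Then
\begin{align}
|\ip{c(K\cap E)-c(K)}u|&\le D_{n,k}\,w_{K\cap E}(u),\label{eq:width}\\
|\ip{c(K\cap E)-c(K)}u|&\le C_{n,k}\,\sigma_{K\cap E}(u),\label{eq:sd}\\
|c(K\cap E)-c(K)|&\le D_{n,k}\diam(K\cap E).\label{eq:diam}
\end{align}
All three constants are optimal. The constant $D_{n,k}$ remains optimal if the width and the diameter of $K\cap E$ are replaced by those of $K$.
\end{theorem}

Thus the constant for hyperplane sections is $D_n$, as it is for projections and for the boundary. Since $C_{n,n-1}=\sqrt{(n-1)/(n+1)}$, the centroid of $K$ is always within one standard deviation of the centroid of a hyperplane section passing through it.

Sections and projections have shared a sharp constant before. Stephen and Zhang \cite{SZ} extended Gr\"unbaum's inequality \cite{G} to $k$-dimensional projections, with the constant $(k/(n+1))^k$. After the work of Fradelizi, Meyer, and Yaskin \cite{FMY} and of Meyer, Nazarov, Ryabogin, and Yaskin \cite{MNRY}, the same constant was obtained for sections by Myroshnychenko, Stephen, and Zhang \cite{MSZ}, with a different proof. Our main result shows that such agreement is a general rule.

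Call a probability measure $\nu$ on $\R$ an \emph{$(n,k)$-needle} if it has a density proportional to $\ell^{k-1}$ on an interval $[a,b]$, where $\ell$ is affine and positive on $(a,b)$, and if
\begin{equation}\label{eq:needle}
\int t\,(b-t)^{m}\,d\nu(t)\le0\le\int t\,(t-a)^{m}\,d\nu(t).
\end{equation}
These inequalities force $a<0<b$. Since $n$ and $k$ are fixed, we usually just say \emph{needle}.

\begin{theorem}\label{thm:main}
Let $E$ be a $k$-dimensional subspace of $\R^n$ and let $u\in E$ be a unit vector. For a convex body $K\subset\R^n$ with $c(K)=0$, let $\mu_K$ be the distribution of $\ip xu$ when $x$ is uniform on $K\cap E$.
\begin{enumerate}
\item[(i)] Let $J$ be the support of $\mu_K$ and let $F$ be continuous on $J$. If $\int F\,d\nu\ge0$ for every $(n,k)$-needle $\nu$ supported in $J$, then $\int F\,d\mu_K\ge0$.
\item[(ii)] Every $(n,k)$-needle equals $\mu_K$ for some convex body $K$ with $c(K)=0$ and $K\cap E=P_EK$.
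\end{enumerate}
\end{theorem}

By the Hahn--Banach theorem, (i) says that $\mu_K$ belongs to the weakly closed convex hull of the needles supported in $J$. Part (ii) shows that no smaller list of test measures is being overlooked by the definition: every needle does occur, both for a section and for a projection. The theorem concerns one direction $u$ at a time. It does not assert that $K\cap E$ is itself a projection of a body with centroid at the origin.

One half of the comparison between sections and projections is easy, since symmetrization turns a projection into a section without moving the centroid. The other half has no such explanation. A body may overhang its section, and symmetrizing it then enlarges the section. The content of Theorem~\ref{thm:main} is that overhanging never helps.

\begin{corollary}\label{cor:projections}
Let $c(K)=0$, let $E\subset G$ be subspaces of $\R^n$ with $\dim E=k$, and let $u\in E$ be a unit vector. Theorem~\ref{thm:main}{\rm(i)} and inequalities \eqref{eq:width}--\eqref{eq:diam} hold with $L=P_E(K\cap G)$ in place of $K\cap E$. Moreover,
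\begin{equation}\label{eq:grunbaum}
|\{x\in L:\ip xu\ge0\}|\ge\Bigl(\frac k{n+1}\Bigr)^k|L|.
\end{equation}
\end{corollary}

For $G=\R^n$ this recovers the inequalities of \cite{MTY} and \cite{SZ}, and for $G=E$ that of \cite{MSZ}. Letting $k\to\infty$ in \eqref{eq:sd} gives a sharp bound on how much conditioning can move the mean of a log-concave vector.

\begin{corollary}\label{cor:logconcave}
If a random vector $(X,S)\in\R\times\R^m$ has a log-concave density, then
\[
\bigl|\E X-\E(X\mid S=\E S)\bigr|\le m\sqrt{\Var(X\mid S=\E S)},
\]
and the factor $m$ is optimal.
\end{corollary}

We also note, in Proposition~\ref{prop:boundary}, that \eqref{eq:sd} has a counterpart for the boundary, with the same constant as for hyperplane sections.

Section~\ref{sec:outline} describes the proof of Theorem~\ref{thm:main} and states its key step, Proposition~\ref{prop:affine}. The bounds announced above are deduced from Theorem~\ref{thm:main} in Section~\ref{sec:bounds}, and the extremal bodies are constructed in Section~\ref{sec:sharpness}. Section~\ref{sec:1d} collects the one-dimensional inequalities. Theorem~\ref{thm:main}(i) is proved in Section~\ref{sec:localization}.

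\section{Outline of the proof}\label{sec:outline}

We use the classical Minkowski--Radon inclusion: if $K\subset\R^n$ is a convex body with $c(K)=0$, then $-K\subset nK$; see \cite[p.~58]{BF}. When $k=1$, the measure $\mu_K$ is uniform on an interval $[a,b]$, and \eqref{eq:needle} reads $b\le-na$ and $-a\le nb$. So $\mu_K$ is itself a needle, and Theorem~\ref{thm:main}(i) holds. Assume for the rest of this section that $k\ge2$.

Write points of $\R^{m+1}=\R\times\R^m$ as $x=(t,s)$, and call the line $s=0$ the \emph{axis}. Let $\F$ be the class of functions
\[
f=\psi^{k-1}\mathbf 1_Q\qquad\text{with}\qquad\int_{\R^{m+1}}x\,f(x)\,dx=0,
\]
where $Q\subset\R^{m+1}$ is a convex body and $\psi\ge0$ is concave and upper semicontinuous on $Q$ and not identically zero. For $f\in\F$, the set
\begin{equation}\label{eq:Kf}
K_f=\{(x,y)\in Q\times\R^{k-1}:|y|\le\psi(x)\}
\end{equation}
is a convex body in $\R^n$ with centroid at the origin. Hence $-Q\subset nQ$, the origin is interior to $Q$, and the axis meets $\partial Q$ in exactly two points. Let $\mu_f$ be the probability measure on $\R$ with density proportional to $f(t,0)$.

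Given $K$, $E$, and $u$ as in Theorem~\ref{thm:main}, identify $E^\perp$ with $\R^m$ and put
\begin{equation}\label{eq:marginal}
f(t,s)=\operatorname{vol}_{k-1}\bigl(K\cap(tu+s+(E\cap u^\perp))\bigr).
\end{equation}
The Brunn--Minkowski inequality gives $f\in\F$, and clearly $\mu_f=\mu_K$. So it is enough to study the measures $\mu_f$.

The first step is localization, in the spirit of Lov\'asz and Simonovits \cite{LS} and Kannan, Lov\'asz, and Simonovits \cite{KLS}. We follow the extreme point approach of Fradelizi and Gu\'edon \cite{FG1,FG2}. If $\psi$ is not affine along the axis, then $f$ splits into two members of $\F$ that induce different measures on the axis. Extremal measures $\mu_f$ therefore have densities of the form $\ell^{k-1}$.

This does not finish the proof. The condition $\int xf=0$ involves the values of $f$ off the axis, where $\psi$ and $Q$ are still arbitrary. The next proposition converts it into a condition on the axis alone.

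\begin{proposition}\label{prop:affine}
Let $f=\psi^{k-1}\mathbf 1_Q\in\F$. If $\psi$ is affine on the intersection of $Q$ with the axis, then $\mu_f$ is an $(n,k)$-needle.
\end{proposition}

To prove it, we integrate along rays issuing from an endpoint of the axis segment and compare $\psi$ with an affine function on each ray. Comparisons with cones of this kind go back to \cite{G} and are central in \cite{MSZ}. The new point is that the resulting bound for the reciprocal of the center of mass of a ray is a \emph{convex} function of its direction. A supporting linear functional of this function then controls all rays at once.

\section{Proof of the bounds}\label{sec:bounds}

In this section we assume Theorem~\ref{thm:main}(i), together with Lemmas~\ref{lem:variance} and~\ref{lem:tail} below.

Let $\nu$ be a needle on $[a,b]$ with mean $M_\nu$ and standard deviation $\sigma_\nu$. The map $t\mapsto(t-a)/(b-a)$ carries $\nu$ to a measure on $[0,1]$ with density proportional to some $\ell^{k-1}$, and carries the origin to $x_0=-a/(b-a)$. The second inequality in \eqref{eq:needle} becomes
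\begin{equation}\label{eq:x0}
x_0\le r_m(\ell).
\end{equation}
Consequently,
\begin{equation}\label{eq:mean}
-M_\nu=(b-a)(x_0-r_0)\le(b-a)(r_m-r_0),\qquad
\sigma_\nu=(b-a)\sqrt{r_0(r_1-r_0)}.
\end{equation}

\begin{proof}[Proof of \eqref{eq:width}, \eqref{eq:sd}, and \eqref{eq:diam}]
Translate $K$ so that $c(K)=0$. Put
\[
M=\ip{c(K\cap E)}u,\qquad w=w_{K\cap E}(u),\qquad\sigma=\sigma_{K\cap E}(u).
\]
These are the mean of $\mu_K$, the length of its support $J$, and its standard deviation. As $u$ may be replaced by $-u$, it suffices to bound $-M$ from above.

By \eqref{eq:mean}, every needle supported in $J$ satisfies $M_\nu+D_{n,k}w\ge0$. Theorem~\ref{thm:main}(i) with $F(t)=t+D_{n,k}w$ gives \eqref{eq:width}. Taking $u$ parallel to $c(K\cap E)$ gives \eqref{eq:diam}.

By \eqref{eq:mean} and Lemma~\ref{lem:variance}, every needle satisfies $M_\nu+C_{n,k}\sigma_\nu\ge0$. Let
\[
F(t)=t+\frac{C_{n,k}}2\Bigl(\sigma+\frac{(t-M)^2}\sigma\Bigr).
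\]
Then
\[
\int F\,d\nu\ge M_\nu+\frac{C_{n,k}}2\Bigl(\sigma+\frac{\sigma_\nu^2}\sigma\Bigr)\ge M_\nu+C_{n,k}\sigma_\nu\ge0.
\]
Hence $M+C_{n,k}\sigma=\int F\,d\mu_K\ge0$, which proves \eqref{eq:sd}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:projections}]
Let $W=G\cap E^\perp$. For each $x\in P_{W^\perp}K$, replace the fiber $K\cap(x+W)$ by the ball in $x+W$ that is centered at $x$ and has the same volume. If $W=\{0\}$, leave $K$ unchanged. By the Brunn--Minkowski inequality, the result is a convex body $K^*$. Its centroid is $P_{W^\perp}c(K)=0$, and
\[
K^*\cap E=(P_{W^\perp}K)\cap E=P_E(K\cap G).
\]
Thus $L$ is a section of $K^*$ through its centroid, and the first assertion follows.

By \eqref{eq:x0} and Lemma~\ref{lem:tail}, every needle satisfies $\nu([0,\infty))\ge(k/(n+1))^k$. Therefore $\int F\,d\mu_{K^*}\ge(k/(n+1))^k$ for every continuous $F\ge\mathbf 1_{[0,\infty)}$. Letting $F$ decrease to this indicator function gives \eqref{eq:grunbaum}.
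\end{proof}

\begin{proof}[Proof of the inequality in Corollary~\ref{cor:logconcave}]
The density of $(X,S)$ is proportional to $f=e^{-V}$, where $V\ge0$ is convex and lower semicontinuous. Moreover, $f(x)\le Ce^{-\delta|x|}$ for some $C,\delta>0$. For large $k$, put
\[
f_k=\Bigl(1-\frac V{k-1}\Bigr)_+^{k-1}\le f,
\]
and let $(t_k,s_k)$ be the center of mass of $f_k$. The translate of $f_k$ with center of mass at the origin belongs to $\F$, with $n=m+k$. Apply \eqref{eq:sd} to the corresponding body \eqref{eq:Kf}. Since $C_{n,k}\le m$, the point $t_k$ is within $m$ standard deviations of the mean of the probability measure proportional to $f_k(t,s_k)\,dt$.

By dominated convergence, $(t_k,s_k)\to(\E X,\E S)$. This limit is interior to the support of $f$, and $f_k\to f$ locally uniformly in that interior. Hence $f_k(t,s_k)\to f(t,\E S)$ for all but at most two values of $t$. A second application of dominated convergence completes the proof.
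\end{proof}

The boundary version of \eqref{eq:sd} needs only the chord decomposition of \cite{MRTY}. Here $c(\partial K)$ and $\sigma_{\partial K}(u)$ are taken with respect to surface area.

\begin{proposition}\label{prop:boundary}
For every convex body $K\subset\R^n$, $n\ge2$, and every unit vector $u$,
\[
|\ip{c(\partial K)-c(K)}u|\le C_{n,n-1}\,\sigma_{\partial K}(u).
\]
The constant is optimal.
\end{proposition}

\begin{proof}
Fix a unit vector $v$ with $\ip uv\ne0$, and let $y$ be uniform on $P_{v^\perp}K$. Let $a(y)\le b(y)$ be the values of $\ip\cdot u$ at the endpoints of the chord $K\cap(y+\R v)$. Put $h=b-a$ and $g=(a+b)/2$. Let $\nu_v$ be the average of the distributions of $a$ and $b$. Its mean is $\E g$, and its variance is at least $\Var g$.

As in \cite[Section~3]{MRTY}, Fubini's theorem gives $\ip{c(K)}u=\E(hg)/\E h$, and the area formula shows that the distribution of $\ip\cdot u$ on $\partial K$ is a mixture of the measures $\nu_v$. The function $h$ is concave and nonnegative on an $(n-1)$-dimensional convex body, so Berwald's inequality \cite{Be} gives $\E h^2\le\frac{2n}{n+1}(\E h)^2$. Thus
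\[
|\E g-\ip{c(K)}u|=\frac{|\operatorname{Cov}(h,g)|}{\E h}\le\sqrt{\frac{n-1}{n+1}}\,\sqrt{\Var g}.
\]
Now average over $v$. The standard deviation of a mixture is at least the average of the standard deviations of its components, and the inequality follows. Optimality is shown in the next section.
\end{proof}

\section{Sharpness}\label{sec:sharpness}

Use coordinates $(t,y,z)\in\R\times\R^{k-1}\times\R^m$, with $E=\{z=0\}$ and $u=e_1$. For affine functions $\ell$ and $g$ that are positive on $(a,b)$, and for $\varepsilon>0$, consider the convex body
\begin{equation}\label{eq:model}
K=\{(t,y,z):a\le t\le b,\ \|y\|_\infty\le\varepsilon\ell(t),\ \|z\|_\infty\le\varepsilon g(t)\}.
\end{equation}
It satisfies $K\cap E=P_EK$, and both $c(K)$ and $c(K\cap E)$ lie on the $t$-axis. The density of $t$ is proportional to $\ell^{k-1}g^m$ on $K$, and to $\ell^{k-1}$ on $K\cap E$.

Let $\nu$ be a needle with data $a$, $b$, $\ell$. By \eqref{eq:needle} and the intermediate value theorem, some convex combination $g$ of $t-a$ and $b-t$ satisfies $\int t\,g(t)^m\,d\nu=0$. The body \eqref{eq:model} then has $c(K)=0$ and $\mu_K=\nu$. This proves Theorem~\ref{thm:main}(ii).

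Next take $[a,b]=[0,1]$ and $g(t)=t$. Then
\[
c(K)-c(K\cap E)=(r_m-r_0)e_1,\qquad w_K(e_1)=w_{K\cap E}(e_1)=1.
\]
If $\ell$ attains the maximum in \eqref{eq:constants}, then \eqref{eq:width} is an equality, with either width. The diameters of $K$ and $K\cap E$ tend to $1$ as $\varepsilon\to0$, so \eqref{eq:diam} is sharp with either diameter.

For $\ell(t)=1-t$ we have $r_j=(j+1)/(j+k+1)$, and so
\begin{equation}\label{eq:simplex}
r_m-r_0=\frac{mk}{(n+1)(k+1)},\qquad r_0(r_1-r_0)=\frac k{(k+1)^2(k+2)}.
\end{equation}
This gives equality in \eqref{eq:sd}. The same distributions occur when $K$ is a simplex and $E$ is spanned by a $(k-1)$-dimensional face and the centroid of the opposite face.

For Corollary~\ref{cor:logconcave}, take the density proportional to $e^{-t}$ on the cone $\{\|s\|_\infty\le t\}$. Then $\E S=0$ and $\E X=m+1$, while given $S=0$ the variable $X$ is exponential with mean and variance $1$.

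For Proposition~\ref{prop:boundary}, take $k=n-1$ and use the thin wedges of \cite[Section~4]{MRTY} with $\ell(t)=1-t$:
\[
\{(t,y,z):0\le t\le1,\ \|y\|_\infty\le\varepsilon(1-t),\ 0\le z\le\varepsilon^2t\}.
\]
The first coordinate of the centroid is $r_1$. As $\varepsilon\to0$, the faces $z=0$ and $z=\varepsilon^2t$ carry all but a vanishing fraction of the surface area. Hence the distribution of $t$ on the boundary tends to the one with density proportional to $(1-t)^{n-2}$, and \eqref{eq:simplex} with $m=1$ applies. \qed

\section{One-dimensional inequalities}\label{sec:1d}

We repeatedly use Chebyshev's inequality in the following form. If the density of a measure on an interval is multiplied by a nonnegative nondecreasing function and renormalized, then the average of a nondecreasing function does not decrease. A nonincreasing factor has the opposite effect.

\subsection{Estimates for needles}

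\begin{lemma}\label{lem:variance}
For every $\ell$ as in \eqref{eq:moments},
\[
r_m-r_0\le C_{n,k}\sqrt{r_0(r_1-r_0)}.
\]
\end{lemma}

\begin{proof}
By continuity, we may assume that $\ell(t)=\alpha-qt$ is positive on $[0,1]$. Put $\theta_j=(j+k+1)r_j$. We shall prove that
\begin{equation}\label{eq:theta}
\theta_1\le2\theta_0\qquad\text{and}\qquad\theta_m\le\theta_0+m(\theta_1-\theta_0).
\end{equation}

Integration by parts gives
\begin{equation}\label{eq:parts1}
(j+1)I_j=\ell(1)^{k-1}+(k-1)q\int_0^1t^{j+1}\ell^{k-2}\,dt.
\end{equation}
Writing this for $j+1$ and adding $(k-1)I_{j+1}$, we get
\begin{equation}\label{eq:parts2}
\theta_jI_j=\ell(1)^{k-1}+(k-1)\alpha\int_0^1t^{j+1}\ell^{k-2}\,dt.
\end{equation}
Subtracting \eqref{eq:parts1} from \eqref{eq:parts2} shows that
\[
\theta_j-(j+1)=\frac{(k-1)\ell(1)}{I_j}\int_0^1\frac t{\ell(t)}\,t^j\ell^{k-1}\,dt.
\]
The function $t/\ell(t)$ increases, so the right side is nondecreasing in $j$. In particular, $d=\theta_1-\theta_0\ge1$.

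Let $\beta=2\theta_0-\theta_1$. By \eqref{eq:parts1} and \eqref{eq:parts2},
\begin{equation}\label{eq:omega}
\bigl(\theta_j-\beta-d(j+1)\bigr)I_j=\int t^j\,d\omega,
\qquad
\omega=G\,\ell^{k-2}\,dt-(d-1)\ell(1)^{k-1}\delta_1,
\end{equation}
where $G(t)=(k-1)(\alpha-qd)t-\beta\ell(t)$ is affine. The left side of \eqref{eq:omega} vanishes for $j=0,1$, so $\omega$ annihilates affine functions. Testing $\omega$ against $1-t$ shows that $G$ vanishes at some $t_0\in(0,1)$, say $G(t)=\kappa(t-t_0)$. Testing it against $t-t_0$ gives
\[
\kappa\int_0^1(t-t_0)^2\ell^{k-2}\,dt=(d-1)\ell(1)^{k-1}(1-t_0)\ge0.
\]
Thus $\kappa\ge0$ and $\beta\alpha=-G(0)\ge0$, which is the first inequality in \eqref{eq:theta}.

Let $\lambda$ be the affine function that agrees with $t^m$ at $t_0$ and at $1$. By convexity, $t^m-\lambda$ is nonnegative on $[0,t_0]$ and nonpositive on $[t_0,1]$. Hence
\[
\int t^m\,d\omega=\int_0^1(t^m-\lambda)\,G\,\ell^{k-2}\,dt\le0.
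\]
By \eqref{eq:omega}, this is the second inequality in \eqref{eq:theta}.

In terms of the $r_j$, the two inequalities read
\[
r_1-r_0\le\frac k{k+2}\,r_0,\qquad r_m-r_0\le\frac{m(k+2)}{n+1}\,(r_1-r_0).
\]
The first gives $r_1-r_0\le\sqrt{k/(k+2)}\sqrt{r_0(r_1-r_0)}$. Inserting this into the second proves the lemma.
\end{proof}

\begin{lemma}\label{lem:tail}
For every $\ell$ as in \eqref{eq:moments},
\[
\int_{r_m}^1\ell^{k-1}\,dt\ge\Bigl(\frac k{n+1}\Bigr)^kI_0.
\]
\end{lemma}

\begin{proof}
Let $v(t)=\bigl(I_0^{-1}\int_t^1\ell^{k-1}\bigr)^{1/k}$. This function decreases from $1$ to $0$. It is concave by the Brunn--Minkowski inequality, because $v^k$ is proportional to the volume of a cap of a $k$-dimensional convex body. Its inverse $t(v)$ is then concave with $t(1)=0$, so $t(v)/(1-v)$ is nondecreasing. By Jensen's inequality, a change of variables, and Chebyshev's inequality,
\[
v(r_m)\ge\frac1{I_m}\int_0^1v(t)\,t^m\ell^{k-1}\,dt
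=\frac{\int_0^1v^k\,t(v)^m\,dv}{\int_0^1v^{k-1}t(v)^m\,dv}
\ge\frac{\int_0^1v^k(1-v)^m\,dv}{\int_0^1v^{k-1}(1-v)^m\,dv}=\frac k{n+1}.\qedhere
\]
\end{proof}

\subsection{The center of mass of a ray}

Let $k\ge2$. For real $p,q$ with $\max(p,q)>0$, put $T=1/\max(p,q)$ and
\begin{equation}\label{eq:N}
N(p,q)=\frac{\int_0^T\tau^m(1-q\tau)^{k-1}\,d\tau}{\int_0^T\tau^{m+1}(1-q\tau)^{k-1}\,d\tau}.
\end{equation}
This function is positively homogeneous of degree one, and $N(p,q)=N(q,q)$ when $q\ge p$. It is therefore determined by
\[
H(q)=N(1,q)=\frac1{r_m(1-qt)},\qquad q\le1.
\]

\begin{lemma}\label{lem:convex}
The function $H$ is convex on $(-\infty,1]$. With $\gamma=(n+1)/(m+1)$, it satisfies $\gamma q\le H(q)\le\gamma$.
\end{lemma}

\begin{proof}
Put $B=1-q\ge0$ and $\ell(t)=(1-t)+Bt$. Expanding $\ell^{k-1}$ and evaluating the beta integrals, we find
\[
I_j=\frac{(k-1)!\,j!}{(j+k)!}\,P_j(B),\qquad P_j(B)=\sum_{i=0}^{k-1}\binom{j+i}iB^i.
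\]
Hence $H(q)=\gamma P_m(B)/P_{m+1}(B)$. Pascal's rule gives
\[
P_m(B)=(1-B)P_{m+1}(B)+\binom n{k-1}B^k,
\]
and $\binom n{k-1}$ is the leading coefficient of $P_{m+1}$. Thus, for $B>0$,
\begin{equation}\label{eq:H}
H(q)=\gamma\Bigl(q+\frac B{R(1/B)}\Bigr),\qquad
R(x)=\sum_{j=0}^{k-1}a_jx^j,\qquad a_j=\binom{n-j}{m+1}\Big/\binom n{m+1}.
\end{equation}
Also $H(1)=\gamma$. Since $R\ge1$ on $(0,\infty)$, the bounds on $H$ follow.

The second derivative of $B/R(1/B)$ is $B^{-3}(1/R)''(1/B)$. So it remains to check that $2R'^2\ge RR''$ on $(0,\infty)$. This is a form of Keilson's moment inequality for log-concave sequences \cite{Ke}, and we include the short argument.

Set $a_j=0$ for $j\ge k$. For $d\ge2$, the coefficient of $x^{d-2}$ in $2R'^2-RR''$ equals
\begin{equation}\label{eq:coefficient}
\sum_{i=0}^da_ia_{d-i}\Bigl(3i(d-i)-\frac{d(d-1)}2\Bigr).
\end{equation}
The ratios $a_{j+1}/a_j=(k-1-j)/(n-j)$, $0\le j\le k-1$, decrease. Therefore $a_ia_{d-i}$ is a nondecreasing function of $i(d-i)$. The expression in parentheses is also nondecreasing in $i(d-i)$, and its sum over $i$ is zero, because $\sum_{i=0}^di(d-i)=(d^3-d)/6$. By Chebyshev's inequality for sums, \eqref{eq:coefficient} is nonnegative.
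\end{proof}

\begin{lemma}\label{lem:support}
For every $q_0\le1$ there are $\xi,\zeta\ge0$ such that $\xi+\zeta q_0=H(q_0)$ and
\[
\xi p+\zeta q\le N(p,q)\qquad\text{whenever }\max(p,q)>0.
\]
\end{lemma}

\begin{proof}
Let $q\mapsto\xi+\zeta q$ be the tangent line to $H$ at $q_0$, one-sided if $q_0=1$. By Lemma~\ref{lem:convex}, it lies below $H$ on $(-\infty,1]$. Since $H\le\gamma$, we have $\zeta\ge0$. Since $H(q)\ge\gamma q$ with equality at $q=1$, we have $\zeta\le H'(1)\le\gamma$. It follows that $\xi=H(q_0)-\zeta q_0\ge0$: for $q_0\le0$ use $H>0$, and for $q_0>0$ use $H(q_0)\ge\gamma q_0$.

If $p\ge q$, then $p>0$ and $N(p,q)=pH(q/p)\ge\xi p+\zeta q$. If $p<q$, then $q>0$ and
\[
N(p,q)=N(q,q)\ge\xi q+\zeta q\ge\xi p+\zeta q.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(i)}\label{sec:localization}

The case $k=1$ was settled in Section~\ref{sec:outline}, so let $k\ge2$.

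\subsection{Proof of Proposition~\ref{prop:affine}}

Let the axis meet $Q$ in the segment $[a,b]\times\{0\}$. We prove the second inequality in \eqref{eq:needle}; the first follows by reflecting $t$.

Make the change of variables $x\mapsto(x-(a,0))/(b-a)$. The segment becomes $[0,e_1]$, and the center of mass of $f$ becomes $x_0e_1$ with $x_0=-a/(b-a)$. By assumption, $\psi(te_1)=\ell(t)$ on $[0,1]$ for an affine function $\ell$. As in \eqref{eq:x0}, we must show that $x_0\le r_m(\ell)$.

We use two supporting objects. First, a supporting hyperplane of $Q$ at $e_1$ cannot contain the axis, which passes through the interior of $Q$. So there is a linear functional $\rho$ with
\[
\rho(e_1)=1,\qquad\rho\le1\ \text{ on }Q.
\]
Second, there is an affine function $A\ge\psi$ on $Q$ with equality at the interior point $x_0e_1$. The function $A(te_1)-\ell(t)$ is affine, is nonnegative on $[0,1]$, and vanishes at $x_0\in(0,1)$. Hence
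\[
A(te_1)=\ell(t)\quad\text{for }0\le t\le1,\qquad\text{and in particular}\qquad A(0)=\psi(0).
\]

Let $v$ be a unit vector such that the ray $\{\tau v:\tau>0\}$ meets the interior of $Q$. Let $T(v)=\max\{\tau:\tau v\in Q\}$, and let
\[
\bar\tau(v)=\frac{\int_0^{T(v)}\tau^{m+1}f(\tau v)\,d\tau}{\int_0^{T(v)}\tau^mf(\tau v)\,d\tau}.
\]
We claim that
\begin{equation}\label{eq:monotone}
\tau\mapsto\frac{\psi(\tau v)}{A(\tau v)}\quad\text{is nonincreasing on }(0,T(v)).
\end{equation}
Indeed, $A\ge\psi>0$ on this open segment. Let $\eta\le1$ be the value of the ratio at a point $\tau_1$. The function $\psi-\eta A$ is concave along the ray, is nonnegative at the origin, and vanishes at $\tau_1v$. So it is nonnegative between these two points, as claimed.

We now find a linear functional $\Lambda$ such that
\begin{equation}\label{eq:Lambda}
\Lambda(e_1)=\frac1{r_m(\ell)}\qquad\text{and}\qquad\Lambda(v)\,\bar\tau(v)\le1\quad\text{for all such }v.
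\end{equation}

Suppose first that $\ell(0)>0$. After multiplying $\psi$ and $A$ by a constant, we may write $A=1-\kappa$ with $\kappa$ linear. Then $\ell(t)=1-q_0t$, where $q_0=\kappa(e_1)\le1$. Take $\xi$ and $\zeta$ from Lemma~\ref{lem:support}, and put
\[
\Lambda=\xi\rho+\zeta\kappa.
\]
Then $\Lambda(e_1)=H(q_0)=1/r_m(\ell)$. Fix $v$, and let $p=\rho(v)$ and $q=\kappa(v)$. If $p,q\le0$, then $\Lambda(v)\le0$ and there is nothing to prove. Otherwise $T(v)\le1/\max(p,q)$, because $\rho\le1$ and $A\ge0$ on $Q$. By \eqref{eq:monotone}, on the interval $(0,1/\max(p,q))$ the function $f(\tau v)$ is the product of $(1-q\tau)^{k-1}$ and a nonincreasing function. Chebyshev's inequality and \eqref{eq:N} give $\bar\tau(v)\le1/N(p,q)$. Since $\Lambda(v)\le N(p,q)$ by Lemma~\ref{lem:support}, we obtain \eqref{eq:Lambda}.

Suppose next that $\ell(0)=0$. Then $A$ is linear and $r_m(\ell)=n/(n+1)$. Put $\Lambda=\frac{n+1}n\rho$. Only directions with $\rho(v)>0$ need to be considered, and for these $T(v)\le1/\rho(v)$. By \eqref{eq:monotone}, the function $\tau^mf(\tau v)$ is the product of $\tau^{n-1}$ and a nonincreasing function. Hence $\bar\tau(v)\le\frac n{(n+1)\rho(v)}$, and \eqref{eq:Lambda} holds again.

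Integrating in polar coordinates in $\R^{m+1}$, we get from \eqref{eq:Lambda} that
\[
\int_Q(\Lambda(x)-1)f(x)\,dx=\int\bigl(\Lambda(v)\bar\tau(v)-1\bigr)\Bigl(\int_0^{T(v)}\tau^mf(\tau v)\,d\tau\Bigr)dv\le0.
\]
The center of mass of $f$ is $x_0e_1$, so this says that $x_0\Lambda(e_1)\le1$. Thus $x_0\le r_m(\ell)$. \qed

\subsection{Splitting}

\begin{lemma}\label{lem:split}
Let $f=\psi^{k-1}\mathbf 1_Q\in\F$, and suppose that $\psi$ is not affine on the intersection of $Q$ with the axis. Then there are $f_1,f_2\in\F$ and $0<\lambda<1$ such that
\[
\mu_f=\lambda\mu_{f_1}+(1-\lambda)\mu_{f_2},\qquad\mu_{f_1}\ne\mu_{f_2}.
\]
\end{lemma}

\begin{proof}
Equip the convex body
\[
U=\{(x,r)\in Q\times\R:0\le r\le\psi(x)\}\subset\R^{m+2}
\]
with the measure $d\pi=(k-1)r^{k-2}\,dr\,dx$, whose $x$-marginal is $f$. Let $z$ be the point with $x=0$ and $r=\psi(0)/2$. For $\theta\in S^{m+1}$, put
\[
\Gamma(\theta)=\int_{U\cap\{\ip{\cdot-z}\theta\ge0\}}x\,d\pi\in\R^{m+1}.
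\]
The map $\Gamma$ is continuous, and it is odd because $\int xf=0$. By the Borsuk--Ulam theorem, $\Gamma(\theta)=0$ for some $\theta$. The last coordinate of $\theta$ is not zero, since for $\theta=(\theta',0)$ we have $\ip{\Gamma(\theta)}{\theta'}>0$. The hyperplane $z+\theta^\perp$ is therefore the graph of an affine function $A$ with $A(0)=\psi(0)/2$.

The parts of $U$ below and above this graph have marginals $f_i=\psi_i^{k-1}\mathbf 1_{Q_i}$, where
\[
\begin{aligned}
Q_1&=\{x\in Q:A(x)\ge0\},&\quad\psi_1&=\min(\psi,A),\\
Q_2&=\{x\in Q:A(x)\le\psi(x)\},&\quad\psi_2&=\bigl(\psi^{k-1}-A_+^{k-1}\bigr)^{1/(k-1)}.
\end{aligned}
\]
Both $Q_i$ are convex bodies containing the origin in their interiors. The function $\psi_1$ is clearly concave. So is $\psi_2$, because for $r\ge0$ the inequality $r\le\psi_2(x)$ is equivalent to
\[
\bigl(r^{k-1}+A_+(x)^{k-1}\bigr)^{1/(k-1)}\le\psi(x),
\]
and the left side is convex in $(x,r)$. Since $\Gamma(\pm\theta)=0$, we conclude that $f_1,f_2\in\F$. The identity $f=f_1+f_2$ holds at every point, so $\mu_f$ is a convex combination of $\mu_{f_1}$ and $\mu_{f_2}$ with positive coefficients.

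Suppose that $\mu_{f_1}=\mu_{f_2}$. Then $\min(\psi,A_+)$ is a constant multiple of $\psi$ on the open axis segment, where both functions are continuous. Evaluating at the origin shows that the constant is $1/2$. Hence $\psi=2A$ on the open segment. By concavity and upper semicontinuity, this extends to the endpoints, contrary to the hypothesis.
\end{proof}

\subsection{Compactness}

Fix a compact interval $J$ containing $0$ in its interior. Let $\M$ consist of the point mass $\delta_0$ and all measures $\mu_f$, $f\in\F$, that are supported in $J$.

\begin{lemma}\label{lem:compact}
The set $\M$ is compact in the weak topology.
\end{lemma}

\begin{proof}
Consider a sequence $\mu_{f_i}\in\M$, and let $Q_i$ be the support of $f_i$. We have $Q_i\subset n(Q_i\cap(-Q_i))$. By John's theorem, applied to $Q_i\cap(-Q_i)$, there is a linear map $T_i$ with
\[
B_2^{m+1}\subset T_iQ_i\subset n^2B_2^{m+1},
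\]
where $B_2^{m+1}$ is the Euclidean unit ball. Composing $T_i$ with an orthogonal map, we may assume that $T_ie_1=e_1/\lambda_i$ for some $\lambda_i>0$.

Let $g_i\in\F$ be the multiple of $f_i\circ T_i^{-1}$ whose maximum is $1$. Then $\mu_{f_i}$ is the image of $\mu_{g_i}$ under $t\mapsto\lambda_it$. In particular $[-\lambda_i,\lambda_i]\subset J$, and after passing to a subsequence we have $\lambda_i\to\lambda\ge0$.

By the Blaschke selection theorem, we may also assume that the bodies
\[
\{(x,r):x\in T_iQ_i,\ 0\le r\le g_i(x)^{1/(k-1)}\}
\]
converge. The limit is the region under the graph of an upper semicontinuous concave function $\psi$ with maximum $1$, defined on a convex body $Q\supset B_2^{m+1}$. Moreover, $g_i\to g=\psi^{k-1}\mathbf 1_Q$ at every point outside $\partial Q$. This includes all but two points of the axis. By bounded convergence, $g\in\F$ and $\mu_{g_i}\to\mu_g$.

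If $\lambda=0$, then $\mu_{f_i}\to\delta_0$. Otherwise $\mu_{f_i}\to\mu_f$, where $f(t,s)=g(t/\lambda,s)$ belongs to $\F$. In both cases the limit is supported in $J$, so it lies in $\M$.
\end{proof}

\subsection{Conclusion}

Let $K$, $J$, and $F$ be as in Theorem~\ref{thm:main}(i). By \eqref{eq:marginal}, $\mu_K\in\M$. It therefore suffices to show that the minimum of $\int F\,d\mu$ over $\M$ is nonnegative.

Choose $R$ with $J\subset[-R,R]$, and put
\[
\Phi(\mu)=\sum_{j=1}^\infty2^{-j}\Bigl(\int(t/R)^j\,d\mu\Bigr)^2.
\]
This functional is weakly continuous on the set of probability measures on $J$. It is strictly convex, since such a measure is determined by its moments. By Lemma~\ref{lem:compact}, among the minimizers of $\int F\,d\mu$ in $\M$ there is one, $\mu_*$, at which $\Phi$ is largest.

If $\mu_*=\delta_0$, the minimum equals $F(0)$. This number is nonnegative, because the uniform measures on $[-\varepsilon,\varepsilon]$ are needles and converge to $\delta_0$.

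Otherwise $\mu_*=\mu_f$ with $f=\psi^{k-1}\mathbf 1_Q\in\F$. Suppose that $\psi$ is not affine along the axis. By Lemma~\ref{lem:split}, $\mu_*$ is a proper convex combination of two distinct measures $\mu_{f_1}$ and $\mu_{f_2}$. Both are supported in $J$, so both belong to $\M$ and both are minimizers. By strict convexity, $\Phi$ is larger at one of them than at $\mu_*$, which is a contradiction.

Hence $\psi$ is affine along the axis. By Proposition~\ref{prop:affine}, $\mu_*$ is a needle supported in $J$, and so $\int F\,d\mu_*\ge0$. \qed

\end{document}
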